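\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\expct}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\SP}{\mathcal{SP}}
\newcommand{\econ}{\mathbf{E}}
\newcommand{\M}{\mathcal{M}}

\title{Few Market Segments are Almost Optimal: Tight Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller has room for $n$ bidders in a single-item auction and may recruit each of them from any of several market segments. How much revenue is lost by recruiting from only $k$ segments? Ban, Cohen, Dobzinski and Ashlagi showed that one segment guarantees a $\frac12(1-\frac1e)$-fraction of the revenue of the best mix of bidders. For second price auctions, they showed that a number of segments exponential in $\mathrm{poly}(1/\eps)$ guarantees a $(1-\eps)$-fraction.

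Our main result determines the worst-case loss up to a constant factor for all $n\ge4$ and all $k<n$. Both for optimal auctions and for second price auctions, the fraction of revenue lost is
\[
\Theta\left(\frac{1}{k^2\log^2\frac{2n}{n-k}}\right).
\]
In particular, $\Theta(1/\sqrt{\eps})$ segments are necessary and sufficient for a $(1-\eps)$-approximation in markets of arbitrary size. For a single segment we obtain the best constants. A posted price guarantees an $\frac{n}{2n-1}$-fraction of the best optimal-auction revenue, and this is tight for every $n$. The same fraction can be guaranteed when all economies run a second price auction, where no constant above $\frac12$ is possible.
\end{abstract}

\section{Introduction}

The revenue of an auction depends on its participants as well as on its rules. Bulow and Klemperer \cite{BK96} compared the value of one more participant with the value of better rules. Ban, Cohen, Dobzinski and Ashlagi \cite{BCDA21} asked about the value of a \emph{diverse} set of participants: if the number of bidders is fixed, how much does the seller gain by recruiting them from many different populations?

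Their model is as follows. Let $D$ be a finite set of distributions on $[0,\infty)$, and let $n\ge2$. An \emph{economy} $\econ$ consists of $n$ bidders with independent values, each distributed according to some member of $D$. We call $\econ$ a \emph{$k$-economy} if it uses at most $k$ members of $D$, and \emph{homogeneous} if it uses one. Let $\R_\econ$ and $\SP_\econ$ be the expected revenues of the optimal auction and of the second price auction in $\econ$. The \emph{ideal revenue} is $\max_\econ\R_\econ$, and the \emph{ideal second-price revenue} is $\max_\econ\SP_\econ$.\footnote{In \cite{BCDA21} it is assumed that $|D|=n$. Our positive results hold for every finite $D$, and our examples use at most $n$ distributions.}

The main theorem of \cite{BCDA21} is that some homogeneous economy obtains a fraction $\frac12(1-\frac1e)\approx0.316$ of the ideal revenue. That paper also gives an example in which no homogeneous economy obtains more than about $\frac{n}{2n-1}$ of it. Our starting point is that the example is the worst case.

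\medskip\noindent\textbf{Theorem: }For every $D$, a single posted price in some homogeneous economy obtains an $\frac{n}{2n-1}$-fraction of the ideal revenue. For every $n$ this fraction cannot be increased, even with the optimal auction in place of the posted price.

\medskip\noindent This first step is close to known results outside \cite{BCDA21}. Hamza, Jagers, Sudbury and Tokarev \cite{HJST09} proved the factor $2-\frac1n$ for the expected maximum of independent random variables, and Myerson's theorem \cite{M81} transfers their bound to optimal auctions. D\"utting, Fischer and Klimm \cite{DFK16} proved the same factor between the optimal auction and a posted price for i.i.d.\ bidders. Our short proof pays the factor once for both restrictions.

For second price auctions, the guarantee proved in \cite{BCDA21} is about $0.108$. We obtain the best constant.

\medskip\noindent\textbf{Theorem: }For every $D$, a second price auction in some homogeneous economy obtains an $\frac{n}{2n-1}$-fraction of the ideal second-price revenue. No guarantee better than $\frac12+O(\frac1n)$ is possible.

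\medskip\noindent To pass $\frac12$, the seller must use more distributions. For second price auctions, \cite{BCDA21} shows that $(1/\eps)^{O(1/\eps^{10})}$ distributions give a $(1-\eps)$-approximation, and asks whether $\mathrm{poly}(1/\eps)$ suffice. For optimal auctions we know of no earlier result of this kind. Our main result gives the whole trade-off for both formats.

\medskip\noindent\textbf{Main Theorem: }There are absolute constants $c,C>0$ such that the following holds for all $n\ge4$ and $1\le k<n$, where $\Lambda=\ln\frac{2n}{n-k}$.
\begin{enumerate}
\item For every $D$, some $k$-economy obtains at least a $\big(1-\frac{C}{k^2\Lambda^2}\big)$-fraction of the ideal revenue.
\item For some set $D$ of regular distributions, every $k$-economy obtains at most a $\big(1-\frac{c}{k^2\Lambda^2}\big)$-fraction of the ideal revenue.
\end{enumerate}
Both statements, without the regularity in the second, also hold for second price auctions and the ideal second-price revenue.

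\medskip\noindent For $k\le n/2$ the loss is $\Theta(1/k^2)$. Hence the number of distributions needed for a $(1-\eps)$-approximation, uniformly in $n$, is $\Theta(1/\sqrt\eps)$, which answers the question of \cite{BCDA21}. At the other extreme, giving up one distribution out of $n$ costs $\Theta(1/(n\log n)^2)$ in the worst case. The constant $C$ in our proof is very large, and we do not determine the best constants. Appendix~\ref{app:explicit} gives the explicit guarantee $\frac{n}{n+k-1}\cos^2\frac{\pi}{2k}$ for optimal auctions. So as $n\to\infty$, three distributions guarantee $75\%$ of the ideal revenue and sixteen guarantee $99\%$.

The proof of the first part doubles the bidders of some distributions and removes the bidders of others. The two signs of such a change have an average loss that is only of second order, and a pigeonhole argument finds a change for which this loss is tiny. The pigeonhole step follows Beck's partial coloring method \cite{B81}, and it uses the classical bound on the metric entropy of monotone functions \cite{BS67,VW96}. Reis and Rothvoss \cite{RR22} used discrepancy theory for the related task of sparsifying convex combinations. Our setting differs in that the objective is nonlinear, the numbers of bidders must stay integral, and the values have no common scale.

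Tokarev and Borovkov \cite{TB09} study the expected maximum as a function of the number of copies of each variable, and show that it is concave. Kleinberg and Raghu \cite{KR18} and Mehta et al.\ \cite{MNPR20} study the choice of a subset of given variables, without repetition, to maximize order statistics. These works do not bound the loss from using few distinct distributions.

The main theorem also has a computational consequence. When $|D|=n$, a $(1-\eps)$-approximation for either format can be found by evaluating $n^{O(1/\sqrt\eps)}$ economies. We do not address the question, raised in \cite{BCDA21}, of whether $\mathrm{poly}(n,1/\eps)$ time is possible.

\section{Posted Prices in Homogeneous Economies}\label{sec:opt}

We begin with optimal auctions and a single distribution.

\begin{theorem}\label{thm:opt}
For every $D$ there is a homogeneous economy in which a single posted price obtains at least an $\frac n{2n-1}$-fraction of the ideal revenue. For every $n\ge2$, no larger fraction can be guaranteed by any auction in a homogeneous economy.
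\end{theorem}

Throughout the paper we assume, without loss of generality, that all distributions have bounded support.\footnote{Cap all values at $M$. This does not increase the revenue of any format we consider, since a truthful auction for the capped values can be run on capped bids. As $M\to\infty$ the capped revenues converge to the original ones, since an auction for the original values still collects its (nonnegative) payments on the profiles with no value above $M$. There are finitely many economies, so our guarantees pass to the limit. For unbounded supports, the revenue of posted pricing is understood as a supremum over prices.} We use Myerson's theorem in its quantile form \cite{M81,BR89,H}. Write a value as $v(u)$, where $u$ is uniform on $(0,1]$ and $v$ is non-increasing. Let $\bar R$ be the least concave majorant on $[0,1]$ of the revenue curve $u\mapsto u\,v(u)$, which is $0$ at $0$. The distribution is \emph{regular} if its revenue curve is concave. Define the \emph{score} of the bidder as $Y=\max\{0,\bar R'(u)\}$. The theorem states that if $Y_1,\dots,Y_n$ are the independent scores of the bidders of $\econ$, then
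\begin{equation}\label{eq:myerson}
\R_\econ=\expct\big[\max_i Y_i\big].
\end{equation}

The following claim is used here and in the next section.

\begin{claim}\label{clm:line}
Let $u\in[0,1]$ and $p\ge0$ satisfy $p\,(1-(1-u)^n)\le\tau$. Let $t_0=(1-\frac1n)\tau$. Then $u(p-t_0)\le\tau/n$.
\end{claim}
\begin{proof}
We have $(1-u)^{n-1}(1+(n-1)u)\le(1-u^2)^{n-1}\le1$. Multiplying by $1-u$ and rearranging gives $nu\le(1+(n-1)u)(1-(1-u)^n)$. Therefore $nup\le(1+(n-1)u)\tau$, which is the claim.
\end{proof}

\paragraph{The guarantee.} Let $\tau$ be the best revenue of a posted price in a homogeneous economy, and let $t_0=(1-\frac1n)\tau$. Fix a distribution in $D$. Each bidder with this distribution accepts the price $v(u)$ with probability at least $u$, so $v(u)(1-(1-u)^n)\le\tau$. By Claim~\ref{clm:line}, the line $\tau/n+t_0u$ lies above the revenue curve, and hence above $\bar R$. Thus the score satisfies
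\[
\expct[(Y-t_0)^+]=\max_u\big(\bar R(u)-t_0u\big)\le\tau/n .
\]
By Equation~\eqref{eq:myerson}, every economy has
\begin{equation}\label{eq:threshold}
\R_\econ=\expct\big[\max_iY_i\big]\le t_0+\sum_{i=1}^n\expct[(Y_i-t_0)^+]\le\Big(2-\frac1n\Big)\tau .
\end{equation}

\paragraph{Tightness.} We recall the example of \cite{HJST09,BCDA21}. Let $\D_1$ always return $1$. Let $\D_2$ return $M=1/(1-(1-q)^n)$ with probability $q$, and $0$ otherwise. For both distributions the score equals the value, so both homogeneous economies have revenue $1$. One bidder from $\D_1$ and $n-1$ bidders from $\D_2$ give revenue $1+(M-1)(1-(1-q)^{n-1})$. This tends to $2-\frac1n$ as $q\to0$, which completes the proof of Theorem~\ref{thm:opt}.

\section{The Best Constant for Second Price Auctions}\label{sec:sp}

\begin{theorem}\label{thm:sp}
For every $D$, a second price auction in some homogeneous economy obtains at least an $\frac n{2n-1}$-fraction of the ideal second-price revenue. No fraction larger than $\big(1+\frac{(n-2)(n-3)}{n(n-1)}\big)^{-1}=\frac12+O(\frac1n)$ can be guaranteed.
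\end{theorem}

The idea is to dominate the second-highest value by a maximum of independent variables. Fix an economy $\econ$, and let $F_i$ be the CDF of the value of bidder $i$. Let $G$ be the CDF of the second-highest value in $\econ$, and let $G_i$ be the CDF of the second-highest of $n$ independent draws from $F_i$.

\begin{lemma}\label{lem:geo}
For every $t$, $G(t)\ge\prod_{i=1}^nG_i(t)^{1/n}$.
\end{lemma}
\begin{proof}
If some $F_i(t)=0$, then $G_i(t)=0$ and we are done. Otherwise let $o_i=(1-F_i(t))/F_i(t)$. The second-highest value is at most $t$ exactly when at most one value exceeds $t$. Hence
\[
G(t)=\Big(1+\sum_io_i\Big)\prod_iF_i(t),\qquad G_i(t)=(1+no_i)F_i(t)^n .
\]
The AM--GM inequality gives $\prod_i(1+no_i)^{1/n}\le1+\sum_io_i$.
\end{proof}

\paragraph{The guarantee.} Let $\tau$ be the best second-price revenue of a homogeneous economy, and let $t_0=(1-\frac1n)\tau$. Let $W_1,\dots,W_n$ be independent, where $W_i$ has CDF $G_i^{1/n}$. By Lemma~\ref{lem:geo}, $\SP_\econ\le\expct[\max_iW_i]$. The maximum of $n$ independent copies of $W_i$ has CDF $G_i$, so its expectation is at most $\tau$. The guarantee now follows from the inequality of \cite{HJST09}, which we derive for completeness.

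Suppose $u=\Pr[W_i>t_0]$ is positive, and let $p=\expct[W_i\mid W_i>t_0]$. Selecting the first of the $n$ copies that exceeds $t_0$ shows that $p(1-(1-u)^n)\le\tau$. By Claim~\ref{clm:line}, $\expct[(W_i-t_0)^+]=u(p-t_0)\le\tau/n$. This bound is trivial if $u=0$. As in Equation~\eqref{eq:threshold}, we get $\SP_\econ\le(2-\frac1n)\tau$.

\paragraph{Tightness.} Use the example of Section~\ref{sec:opt} with $M=1/\Pr[\mathrm{Bin}(n,q)\ge2]$. Both homogeneous economies have second-price revenue $1$. Two bidders from $\D_1$ and $n-2$ from $\D_2$ give revenue $1+(M-1)\Pr[\mathrm{Bin}(n-2,q)\ge2]$. As $q\to0$, this tends to $1+\binom{n-2}2/\binom n2$. This proves Theorem~\ref{thm:sp}.

\section{Approximation with $k$ Distributions}\label{sec:upper}

We now prove the first part of the main theorem.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that for every $D$ and all $1\le k<n$, some $k$-economy obtains at least a $\big(1-\frac C{k^2\Lambda^2}\big)$-fraction of the ideal revenue, where $\Lambda=\ln\frac{2n}{n-k}$. The same holds for second price auctions and the ideal second-price revenue.
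\end{theorem}

We treat the two formats together. For optimal auctions, let $r=1$ and define scores as in Section~\ref{sec:opt}. For second price auctions, let $r=2$ and let the score of a bidder be her value. In both cases the revenue is
\[
f(\econ)=\expct[\text{the $r$-th highest score in }\econ].
\]
We use this definition for any number of bidders, with a missing order statistic taken to be $0$. The \emph{type} of a bidder is her distribution. We write $\|\cdot\|$ for the $L_2$ norm on $[0,\infty)$, and we set $\gamma=10^{-5}$.

The heart of the proof is a single step that removes many types at once.

\begin{lemma}\label{lem:step}
There is an absolute constant $C_1$ with the following property. Let $\econ$ be an economy of $n$ bidders with exactly $m$ types, and let $d$ be an integer with $\sqrt m\le d\le\gamma m$. Then there is an economy $\econ'$ of $n$ bidders, using at most $m-d$ of these types, with
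\[
f(\econ')\ge\Big(1-\frac{C_1}{m^2\ln^2(m/d)}\Big)f(\econ).
\]
\end{lemma}

Roughly speaking, we look for two sets of types that affect the top scores in almost the same way, and replace one by a second copy of the other. Section~\ref{sec:cross} shows that, in one of the two directions, the loss is at most a sum of three squared distances. Section~\ref{sec:small} shows that for small sets of types, the functions being compared come from a class of low entropy. Section~\ref{sec:pigeon} then finds the two sets by the pigeonhole principle.

Fix $\econ$ and identify its types with $[m]$. For $X\subseteq[m]$, let $\bar X=[m]\setminus X$, and let $Y_j(X)$ be the $j$-th highest score among the bidders whose type is in $X$. Let $Y^*=Y_r([m])$ and $V=\expct[Y^*]=f(\econ)$. We may assume $V>0$.

\subsection{Exchanging Two Sets of Types}\label{sec:cross}

For $X,X'\subseteq[m]$, let $\econ[X,X']$ consist of one copy of every bidder of $\econ$ with type in $X$, together with one further independent copy of every bidder with type outside $X'$. Thus $\econ[X,X]=\econ$. Define
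\[
Z_1(X)=Y_r(X),\qquad Z_2(X)=Y_r(\bar X),\qquad
Z_3(X)=\begin{cases}0&\text{if }r=1,\\ \min\{Y_1(X),Y_1(\bar X)\}&\text{if }r=2,\end{cases}
\]
and let $g_{i,X}(t)=\Pr[Z_i(X)>t]$ for $t\ge0$. Each $Z_i(X)$ is at most $Y^*$.

\begin{lemma}\label{lem:cross}
For all $X,X'\subseteq[m]$,
\[
2V-f(\econ[X,X'])-f(\econ[X',X])\le\frac12\sum_{i=1}^3\|g_{i,X}-g_{i,X'}\|^2 .
\]
\end{lemma}
\begin{proof}
Fix $t\ge0$, and let $a_j(X)=\Pr[Y_j(X)>t]$ and $b_j(X)=\Pr[Y_j(\bar X)>t]$. By independence, the probability $U(X,X')$ that the $r$-th highest score of $\econ[X,X']$ exceeds $t$ is
\[
a_1+b_1-a_1b_1\quad(r=1),\qquad\qquad a_2+b_2+a_1b_1-a_1b_2-a_2b_1\quad(r=2),
\]
where the $a_j$ are evaluated at $X$ and the $b_j$ at $X'$. The left side of the lemma is the integral over $t$ of
\[
L=U(X,X)+U(X',X')-U(X,X')-U(X',X).
\]
Let $x_j=a_j(X)-a_j(X')$ and $y_j=b_j(X)-b_j(X')$. The linear terms of $U$ cancel in $L$, and each product $a_ib_j$ contributes $x_iy_j$.

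For $r=1$ we get $L=-x_1y_1\le\frac12(x_1^2+y_1^2)$, as required.

For $r=2$ we get $L=x_1y_1-x_1y_2-x_2y_1$. Let $p=g_{3,X}(t)-g_{3,X'}(t)$, and note that $g_{3,X}(t)=a_1(X)b_1(X)$. The quantity $a_1(X)+b_1(X)-a_1(X)b_1(X)$ equals $\Pr[Y_1([m])>t]$, so it does not depend on $X$. Hence $x_1+y_1=p$. Substituting $y_1=p-x_1$ and maximizing over $x_1$,
\begin{align*}
L&=-x_1^2+x_1(p+x_2-y_2)-px_2\\
&\le\tfrac14(p+x_2-y_2)^2-px_2\\
&=\tfrac12(p^2+x_2^2+y_2^2)-\tfrac14(p+x_2+y_2)^2 .
\end{align*}
Since $x_2$ and $y_2$ are the differences of $g_1$ and $g_2$ at $t$, integrating proves the lemma.
\end{proof}

\subsection{Small Sets of Types Have a Small Effect}\label{sec:small}

Let $\M_V$ be the class of non-increasing functions $g:[0,\infty)\to[0,1]$ with $\int_0^\infty g\le V$. The following is a consequence of the classical entropy bound for monotone functions. Its derivation is in Appendix~\ref{app:missing}.

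\begin{claim}\label{clm:entropy}
There is an absolute constant $K$ such that for all $V,\delta>0$, the class $\M_V$ can be partitioned into at most $e^{K/\delta}$ cells, each of diameter at most $\delta\sqrt V$ in the norm $\|\cdot\|$.
\end{claim}

\begin{lemma}\label{lem:small}
Let $\beta=64d/m$. There is a set $H$ of $\lfloor m/2\rfloor$ types such that at least half of the $2d$-element sets $S\subseteq\bar H$ have the following property: for $i=1,2,3$ there are $g^+_{i,S},g^-_{i,S}\in\M_V$ with
\[
g_{i,H\cup S}=g_{i,H}+\beta\,(g^+_{i,S}-g^-_{i,S}).
\]
\end{lemma}
\begin{proof}
Given the scores, rank the types by their highest score, breaking ties by index. The two highest scores in any set of types are attained within its two top-ranked types. Let $\Omega_{H,S}$ be the event that $S$ contains one of the two top-ranked types of $H\cup S$, or one of the two top-ranked types of $\bar H$. Outside this event, moving $S$ from $\bar H$ to $H$ does not change the two highest scores on either side. Thus $Z_i(H\cup S)=Z_i(H)$ outside $\Omega_{H,S}$, and
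\begin{equation}\label{eq:split}
g_{i,H\cup S}(t)-g_{i,H}(t)=\Pr[\Omega_{H,S},\,Z_i(H\cup S)>t]-\Pr[\Omega_{H,S},\,Z_i(H)>t].
\end{equation}

Choose $H$ uniformly at random, and then $S\subseteq\bar H$ uniformly at random, independently of the scores. Given $H\cup S$, the set $S$ is a uniform $2d$-element subset of it. Given $\bar H$, it is a uniform $2d$-element subset of $\bar H$. Both of these sets have at least $m/2$ elements. So for every realization of the scores, $\Omega_{H,S}$ has probability at most $4\cdot\frac{2d}{m/2}=16d/m$.

It follows that the average over $H$ and $S$ of $\expct[\one_{\Omega_{H,S}}(1+Y^*/V)]$ is at most $32d/m$. Fix $H$ for which the average over $S$ is at most $32d/m$. By Markov's inequality, at least half of the sets $S$ satisfy
\[
\Pr[\Omega_{H,S}]\le\beta\qquad\text{and}\qquad\expct[Y^*\one_{\Omega_{H,S}}]\le\beta V .
\]
For such $S$, each term on the right of Equation~\eqref{eq:split} is non-increasing in $t$ and is at most $\beta$. Since $Z_i\le Y^*$, each has integral at most $\beta V$. Dividing the two terms by $\beta$ gives $g^+_{i,S}$ and $g^-_{i,S}$.
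\end{proof}

\subsection{Finding Two Similar Sets}\label{sec:pigeon}

We now prove Lemma~\ref{lem:step}. Fix $H$ from Lemma~\ref{lem:small}, and call a set $S$ \emph{good} if it has the property stated there. There are at least $\frac12(\frac m{4d})^{2d}$ good sets. Let $n_S$ be the number of bidders with type in $S$. Apply Claim~\ref{clm:entropy} with
\[
\delta=\frac{24K}{d\ln(m/d)} .
\]
The \emph{signature} of a good set $S$ consists of the integer $\lfloor m^3n_S/n\rfloor$ and the cells of the six functions $g^\pm_{i,S}$. The number of signatures is at most $(m^3+1)e^{6K/\delta}=(m^3+1)(m/d)^{d/4}$.

For a fixed $S$, the number of $2d$-element sets $T$ with $|T\setminus S|<d$ is at most $4^d(em/d)^d$, as is seen by choosing $T\cap S$ and $T\setminus S$ separately. The size of the largest signature class, divided by this number, is at least
\[
\frac{\frac12(m/4d)^{2d}}{(m^3+1)(m/d)^{d/4}(4em/d)^d}
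=\Big(\frac{\sqrt{m/d}}{64e}\Big)^d\cdot\frac{(m/d)^{d/4}}{2(m^3+1)}>1 .
\]
For the last inequality, $m/d\ge10^5$ gives $\sqrt{m/d}>64e$ and $(m/d)^{d/4}\ge10^{\sqrt m}$, and the range of $d$ forces $m\ge10^{10}$. Hence there are good sets $S,T$ with the same signature and $|S\setminus T|=|T\setminus S|\ge d$.

Let $X=H\cup S$ and $X'=H\cup T$. By Lemma~\ref{lem:small}, $\|g_{i,X}-g_{i,X'}\|\le2\beta\delta\sqrt V$ for each $i$. By Lemma~\ref{lem:cross}, one of $\econ[X,X']$ and $\econ[X',X]$ has revenue at least $(1-3\beta^2\delta^2)V$. By symmetry, assume it is the first. This economy contains no type from $T\setminus S$, so it has at most $m-d$ types. It has $n+n_S-n_T\le(1+m^{-3})n$ bidders.

It remains to restore the number of bidders. If there are fewer than $n$, we add bidders of a type that is already present, which does not decrease $f$. If there are more than $n$, we delete the excess uniformly at random, as in \cite[Lemma 4.3]{BCDA21}. The $r$ bidders with the highest scores all survive with probability at least $1-2m^{-3}$, so some deletion keeps this fraction of the revenue. The total fraction lost is at most
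\[
3\beta^2\delta^2+\frac2{m^3}\le\frac{3(1536K)^2+2}{m^2\ln^2(m/d)} .
\]
This proves Lemma~\ref{lem:step}.

\subsection{Completing the Proof}

Since $\frac n{n-k}\le k+1$, we have $\Lambda\le\ln(2k+2)$. By enlarging $C$, we may therefore assume $k\ge10^{11}$. Start from an ideal economy, and suppose it has $m>k$ types, as otherwise we are done.

\paragraph{Case I: $n-k\le\gamma k$.} Apply Lemma~\ref{lem:step} once, with $d=\max\{m-k,\lceil\sqrt m\rceil\}\le\gamma m$. The result is a $k$-economy. Since $k<m\le n$,
\[
\frac md\ge\min\Big\{\frac n{n-k},\frac{\sqrt k}2\Big\}\ge\Big(\frac{2n}{n-k}\Big)^{1/3}.
\]
The fraction lost is thus at most $9C_1/(k\Lambda)^2$.

\paragraph{Case II: $n-k>\gamma k$.} Here $\Lambda\le\ln(2+2/\gamma)$, so it suffices to lose a fraction $O(1/k^2)$. While the current number of types $m$ exceeds $k$, apply Lemma~\ref{lem:step} with $d=\lfloor\gamma m\rfloor$. Each application loses a fraction at most $C_1/m^2$ and multiplies $m$ by at most $1-\gamma/2$. Summing backwards from the last application, the total fraction lost is at most
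\[
\frac{C_1}{k^2}\sum_{j\ge0}(1-\gamma/2)^{2j}=O(1/k^2).
\]
This proves Theorem~\ref{thm:upper}.

\section{A Matching Impossibility Result}\label{sec:lower}

We turn to the second part of the main theorem.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that for all $n\ge4$ and $1\le k<n$ there is a set of $n$ regular distributions for which every $k$-economy obtains at most a $\big(1-\frac c{k^2\Lambda^2}\big)$-fraction of the ideal revenue, where $\Lambda=\ln\frac{2n}{n-k}$. The same holds, without regularity, for second price auctions and the ideal second-price revenue.
\end{theorem}

We keep the notation $r$ and $f$ of Section~\ref{sec:upper}. It suffices to specify the distributions of the scores. This is clear for $r=2$. For $r=1$, write a desired bounded nonnegative score as $y(u)$ with $y$ non-increasing, and take the value $v(u)=\frac1u\int_0^uy(s)\,ds$. Then $v$ is non-increasing, and the revenue curve is concave with derivative $y$. So this distribution is regular and has the desired score.

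Our plan is to make the economy with one bidder of each type ideal, and to make the loss of any other economy at least a sum of squared counting errors.

\subsection{The Distributions}

The construction depends on permutations $\pi_1,\dots,\pi_\rho$ of $[n]$, chosen later. Let $\eta=1/\rho$, and for $i=0,\dots,2\rho$ let $h_i=(4+i\eta)/n$. A bidder is at \emph{level $i$} at a threshold $t$ if her score exceeds $t$ with probability $1-e^{-h_i}$.

Suppose that $zn$ bidders are at level $i+1$ and the other $(1-z)n$ are at level $i$, where $0\le i<2\rho$. The probability that fewer than $r$ scores exceed $t$ is
\[
\Phi_i(z)=e^{-4-(i+z)\eta}\,(A_i+B_i\eta z).
\]
Here $A_i=1$ and $B_i=0$ if $r=1$, while for $r=2$ the formula in the proof of Lemma~\ref{lem:geo} gives
\[
A_i=1+n(e^{h_i}-1),\qquad B_i=e^{h_i}\,\frac{e^{\eta/n}-1}{\eta/n}.
\]
We regard $\Phi_i$ as a function on $[0,1]$.

\begin{claim}\label{clm:phi}
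On $[0,1]$, both $-\Phi_i'/\eta$ and $\Phi_i''/\eta^2$ lie between two positive absolute constants.
\end{claim}
\begin{proof}
The two quantities equal $e^{-4-(i+z)\eta}(A_i-jB_i+B_i\eta z)$ for $j=1$ and $j=2$. The exponential lies in $[e^{-6},e^{-4}]$. Both $A_i$ and $B_i$ are bounded, because $h_i\le6/n\le3/2$. It remains to show $A_i-2B_i\ge0.4$, which is clear for $r=1$. For $r=2$, the bound $\eta/n\le1/4$ gives $B_i\le1.15\,e^{h_i}$, so
\[
A_i-2B_i\ge(n-2.3)(e^{h_i}-1)-1.3\ge(n-2.3)\cdot\frac4n-1.3\ge0.4 .\qedhere
\]
\end{proof}

For $b\in[\rho]$ and $\ell\in[n-1]$, take half-open intervals $I_{b,\ell}$ and $J_{b,\ell}$ of lengths
\[
|I_{b,\ell}|=\frac{\eta}{|\Phi_{2b-1}'(1-\ell/n)|},\qquad
|J_{b,\ell}|=\frac{\eta}{|\Phi_{2b-2}'(\ell/n)|}.
\]
By Claim~\ref{clm:phi}, all lengths are $\Theta(1)$. Place the intervals consecutively, starting at $0$, in blocks $b=\rho,\rho-1,\dots,1$. Within block $b$, the order is $I_{b,1},\dots,I_{b,n-1},J_{b,n-1},\dots,J_{b,1}$. The score of type $j\in[n]$ is defined by its levels:
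\begin{itemize}
\item If $\pi_b(j)\le\ell$, it is at level $2b-1$ on both $I_{b,\ell}$ and $J_{b,\ell}$.
\item If $\pi_b(j)>\ell$, it is at level $2b$ on $I_{b,\ell}$ and at level $2b-2$ on $J_{b,\ell}$.
\end{itemize}
The score never exceeds the right end of the last interval. The level of each type is non-increasing in $t$, so these are valid distributions.

Let $\econ^*$ have one bidder of each type. For an economy $\econ$, let $N_{b,\ell}$ be the number of bidders whose type $j$ satisfies $\pi_b(j)\le\ell$. In $\econ^*$ this number is $\ell$.

\begin{lemma}\label{lem:gap}
There is an absolute constant $c_1>0$ such that every economy $\econ$ satisfies
\[
1-\frac{f(\econ)}{f(\econ^*)}\ge\frac{c_1}{\rho^3n^3}\sum_{b=1}^\rho\sum_{\ell=1}^{n-1}(N_{b,\ell}-\ell)^2 .
\]
In particular, $\econ^*$ is ideal.
\end{lemma}
\begin{proof}
Let $\Psi_{b,\ell}(z)=|I_{b,\ell}|\,\Phi_{2b-1}(1-z)+|J_{b,\ell}|\,\Phi_{2b-2}(z)$. Integrating the tail of the $r$-th highest score gives
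\[
f(\econ)=\sum_{b,\ell}\Big(|I_{b,\ell}|+|J_{b,\ell}|-\Psi_{b,\ell}(N_{b,\ell}/n)\Big).
\]
The lengths were chosen so that $\Psi_{b,\ell}'(\ell/n)=\eta-\eta=0$. By Claim~\ref{clm:phi}, $\Psi_{b,\ell}''=\Omega(\eta^2)$ on $[0,1]$. Taylor's theorem now gives
\[
f(\econ^*)-f(\econ)\ge\Omega(\eta^2/n^2)\sum_{b,\ell}(N_{b,\ell}-\ell)^2 .
\]
Finally, $f(\econ^*)$ is at most the total length of the intervals, which is $O(\rho n)$.
\end{proof}

\subsection{Case I: $k\le n/2$}

Take $\rho=1$ and any $\pi_1$. Let $\econ$ be a $k$-economy, and set $N_{1,0}=0$ and $N_{1,n}=n$. The sequence $N_{1,0},\dots,N_{1,n}$ changes its value at most $k$ times, so it splits into at most $k+1$ constant runs. A run of length $s$ contributes at least $(s^3-s)/12$ to $\sum_\ell(N_{1,\ell}-\ell)^2$. By convexity, and since $\frac{n+1}{k+1}\ge\frac32$,
\[
\sum_\ell(N_{1,\ell}-\ell)^2\ge\frac1{12}\Big(\frac{(n+1)^3}{(k+1)^2}-(n+1)\Big)\ge\frac5{108}\cdot\frac{(n+1)^3}{(k+1)^2}\ge\frac{n^3}{100k^2}.
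\]
By Lemma~\ref{lem:gap}, the fraction lost is at least $c_1/(100k^2)$. Since $\Lambda\ge\ln2$, this suffices.

\subsection{Case II: $k>n/2$}

With a single permutation, a missing type could be replaced cheaply by its neighbor. We rule this out by using several permutations, as in the next claim. It is proved in Appendix~\ref{app:missing} by a union bound of the kind used for random expanders. Recall that $\gamma=10^{-5}$.

\begin{claim}\label{clm:perm}
Let $\rho=\lceil\log_2\frac{2en}{n-k}\rceil$. There are permutations $\pi_1,\dots,\pi_\rho$ of $[n]$ with the following property. For every $\chi\in\mathbb Z^n$ with sum zero and more than $n-k$ nonzero entries, at least $\gamma\rho n/2$ pairs $(b,\ell)\in[\rho]\times[n-1]$ satisfy $\sum_{j:\pi_b(j)\le\ell}\chi_j\ne0$.
\end{claim}

Use these permutations. Let $\econ$ be a $k$-economy with $w_j$ bidders of type $j$, and let $\chi_j=w_j-1$. Then $\chi$ has sum zero, at least $n-k$ entries equal to $-1$, and at least one positive entry. The sum in Claim~\ref{clm:perm} is the integer $N_{b,\ell}-\ell$. By Lemma~\ref{lem:gap}, the fraction lost is at least $c_1\gamma/(2\rho^2n^2)$. Since $\rho=O(\Lambda)$ and $n<2k$, this completes the proof of Theorem~\ref{thm:lower}.

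\appendix

\section{An Explicit Bound for Large Markets}\label{app:explicit}

When $n$ is much larger than $k$, rounding the numbers of bidders is cheap. For optimal auctions, a Carath\'eodory-type argument then gives a small constant.

\begin{theorem}
For every $D$ and every $k\ge2$, some $k$-economy obtains at least a fraction $\frac n{n+k-1}\cos^2\frac\pi{2k}$ of the ideal revenue.
\end{theorem}
\begin{proof}
By Equation~\eqref{eq:myerson}, this is a statement about expected maxima of scores. We may assume that the CDF $F_i$ of each score is continuous, with $F_i(0)=0$ and $F_i(t)>0$ for $t>0$. Indeed, set each score to zero with probability $\eps$, add independent noise uniform on $[0,\eps]$, and let $\eps\to0$ at the end.

For a real vector $w\ge0$ indexed by $D$, let $z_w(t)=\prod_iF_i(t)^{w_i}$ and $f(w)=\int_0^\infty(1-z_w(t))\,dt$. Let $w^*$ list the numbers of bidders of each type in an ideal economy, and let $\theta=\frac\pi{2k}$. Choose $t_1>\dots>t_{k-1}>0$ with $z_{w^*}(t_j)=\cos^2(j\theta)$. Consider the polytope
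\[
P=\Big\{w\ge0:\ \sum_iw_i=n,\quad\ln z_w(t_j)=\ln z_{w^*}(t_j)\ \text{ for }j\in[k-1]\Big\}.
\]
It has $k$ linear equality constraints, so each vertex has at most $k$ nonzero entries. Let $w$ be a random vertex with mean $w^*$.

Fix $t>0$, and write $z=z_w(t)$ and $z^*=z_{w^*}(t)$. By monotonicity in $t$, there is $j\in[k]$, not depending on $w$, such that $z\in[b,a]$, where $a=\cos^2((j-1)\theta)$ and $b=\cos^2(j\theta)$. From $(a-z)(z-b)\ge0$ we get $z\le a+b-ab/z$. Since $1/z_w(t)$ is convex in $w$, we have $\expct[1/z]\ge1/z^*$. Therefore
\begin{align*}
\expct[1-z]&\ge1-a-b+ab/z^*\\
&\ge1-a-b+2\sqrt{ab}\cos\theta-z^*\cos^2\theta&&\text{(AM--GM)}\\
&=(1-z^*)\cos^2\theta&&\text{(since $a+b-2\sqrt{ab}\cos\theta=\sin^2\theta$).}
\end{align*}
Integrating over $t$, some vertex has $f(w)\ge f(w^*)\cos^2\theta$. Round its entries up. This does not decrease $f$, and it gives at most $n+k-1$ bidders. A random set of $n$ of them contains the highest score with probability at least $\frac n{n+k-1}$, and the theorem follows.
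\end{proof}

\section{Deferred Proofs}\label{app:missing}

\begin{proof}[Proof of Claim~\ref{clm:entropy}]
We use the following consequence of \cite[Theorem 2.7.5]{VW96}, which goes back to \cite{BS67}. There is an absolute constant $K_0$ such that for every probability measure $Q$ on $\mathbb R$ and every $\delta>0$, the non-decreasing functions from $\mathbb R$ to $[0,1]$ can be partitioned into at most $e^{K_0/\delta}$ cells of diameter at most $\delta$ in $L_2(Q)$.

By rescaling $t$, assume $V=1$. For $g\in\M_1$, let
\[
A(t)=\int_0^tg(s)\,ds,\qquad B(t)=(1+t)g(t)-A(t).
\]
The function $A$ is non-decreasing with values in $[0,1]$. For $s<t$ we have $A(t)-A(s)\ge(t-s)g(t)$, so $B(t)-B(s)\le(1+s)(g(t)-g(s))\le0$. Also $B(0)\le1$ and $B\ge-1$. Hence $(1-B)/2$ is non-decreasing with values in $[0,1]$ as well.

Let $Q$ have density $(1+t)^{-2}$ on $[0,\infty)$. Classify $g$ by the cells of $A$ and of $(1-B)/2$ at scale $\delta/3$. There are at most $e^{6K_0/\delta}$ classes. Since $g=(A+B)/(1+t)$, two functions $g,\tilde g$ in the same class satisfy
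\[
\|g-\tilde g\|\le\|A-\tilde A\|_{L_2(Q)}+\|B-\tilde B\|_{L_2(Q)}\le\frac\delta3+\frac{2\delta}3=\delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:perm}]
Call a nonempty set $X\subseteq[n]$ \emph{clustered} if it is the support of a vector that has sum zero and fewer than $\gamma n$ nonzero prefix sums. We first count the clustered sets of size $s$.

Let $X=\{x_1<\dots<x_s\}$ be clustered, and fix such a vector. Its prefix sum is constant on each gap $[x_i,x_{i+1})$, and is zero before $x_1$ and from $x_s$ on. Call a gap \emph{active} if the prefix sum on it is nonzero. The prefix sum changes at every $x_i$, so every $x_i$ is an endpoint of an active gap. Hence the number $a$ of active gaps is at least $s/2$. Their total length is less than $\gamma n$.

The set $X$ is determined by which gaps are active, by the lengths of the active gaps, and by the $s-a$ elements that are not right endpoints of active gaps. The number of clustered sets of size $s$ is therefore at most
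\[
2^s\max_{s/2\le a\le s}\binom{\lfloor\gamma n\rfloor}a\binom n{s-a}
\le2^s\gamma^{s/2}\binom{2n}s
\le(4e\sqrt\gamma)^s\binom ns
\le16^{-s}\binom ns .
\]
Here we used $\binom{\lfloor\gamma n\rfloor}a\le\gamma^a\binom na$, then $\binom na\binom n{s-a}\le\binom{2n}s\le(2en/s)^s$, and then $(n/s)^s\le\binom ns$.

Now choose the permutations independently and uniformly at random. Fix $J\subseteq[n]$ of size $s>n-k$, and note that $s\ge2$. The probability that at least $\rho/2$ of the sets $\pi_b(J)$ are clustered is at most $2^\rho16^{-s\rho/2}\le2^{-s\rho}$. There are at most $(en/s)^s\le2^{(\rho-1)s}$ sets $J$ of size $s$. Summing over all $J$ gives a probability of at most $\sum_{s\ge2}2^{-s}<1$.

So we can fix permutations such that for every $J$ with $|J|>n-k$, more than $\rho/2$ of the sets $\pi_b(J)$ are not clustered. Take $J$ to be the support of $\chi$. Each of these values of $b$ contributes at least $\gamma n$ nonzero prefix sums, which proves the claim.
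\end{proof}

\end{document}
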